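\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lm}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\Jac}{\mathrm{Jac}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The measure factor of the Lorentzian EPRL amplitude and a\\
Ponzano--Regge formula for four-dimensional triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute in geometric terms the modulus of the measure factor in the large spin
asymptotics of the Lorentzian EPRL $4$-simplex amplitude, including its dependence on the
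Immirzi parameter $\gamma$. We then study the state sum on an arbitrary triangulation,
restricted by a smooth insertion to a neighbourhood of non-degenerate Lorentzian
geometries. We prove that for spins $j\to\infty$ at fixed areas $\gamma j$ it converges to
the path integral of Regge calculus, summed over orientations. For large areas, a curved
solution of the Regge equations contributes its one-loop Regge weight multiplied by
$e^{-\gamma^2jQ}$, and we show that $\Re Q>0$. Thus $\gamma^2j\sim1$ is the exact threshold
of the flatness problem. The proofs include the non-degeneracy of the spin foam Hessian
transverse to the Regge geometries and the estimates at infinity in $SL(2,\C)$.
\end{abstract}

\section{Introduction}

The formula of Ponzano and Regge \cite{PR} describes a large $6j$ symbol by a phase, the
Regge action of a tetrahedron, and by a measure factor $(12\pi V)^{-1/2}$. For
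four-dimensional spin foam models the phase follows from a stationary point analysis with
coherent states \cite{CF,BDFHP}. The measure factor is harder, because it is the determinant
of a large Hessian matrix.

Kami\'nski and Steinhaus \cite{KS} computed this determinant for the $6j$ symbol, and posed
two problems. The first is to find the measure factor of the four-dimensional models, and
with it a measure on the space of geometries. The second is to find the asymptotics on
larger triangulations and to decide whether Regge calculus appears there, or a modification
of it. They later solved the first problem for the Barrett--Crane model \cite{KS2}. Here we
treat both problems for the Lorentzian EPRL model \cite{EPRL}.

\subsection{The measure factor}

Let $\sigma$ be a Lorentzian $4$-simplex with spacelike tetrahedra and Regge action
$S_\sigma$, and let the spins be $\lambda$ times its areas $A_f$. Barrett et al.\
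\cite{BDFHP} found that the amplitude behaves, up to a phase, like
$\lambda^{-12}(\alpha_+e^{i\gamma\lambda S_\sigma}+\alpha_-e^{-i\gamma\lambda S_\sigma})$.
The coefficients involve a $44\times44$ Hessian. It is non-degenerate \cite{KSa} and has
been evaluated numerically \cite{DFSS}, but to our knowledge no geometric formula for its
determinant was known. The formula itself also rests on the assumption that infinity in
$SL(2,\C)$ does not contribute \cite{KKS}. We prove this assumption and obtain
(Theorem~\ref{th:vertex})
\begin{equation}\label{eq:alpha}
|\alpha_\pm|^2=\frac{c_1}{(1+\gamma^2)^{12}\,V^7\,\Jac}\;
\prod_{a=1}^5\frac{V_a^2}{\det I_a}\;\prod_{r=1}^5\frac1{\sqrt{\gamma^2+h_r^2}}\ .
\end{equation}
Here $V$ is the $4$-volume, $V_a$ are the volumes of the tetrahedra, and
\begin{equation}
\Jac=\Big|\det\frac{\partial A_f^2}{\partial l_e^2}\Big|,\qquad
I_a=\sum_{f\subset a}A_f\,(1-n_{af}n_{af}^T),
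\end{equation}
where $n_{af}\in\R^3$ are the unit normals of the faces of $a$. The numbers $h_r$ are the
eigenvalues of a Hermitian $5\times5$ matrix that depends only on the simplex. They drop out
when the squared amplitude is summed over intertwiners, and a product measure on the edge
lengths remains:
\begin{equation}\label{eq:measure}
\frac1{V^7}\prod_{a=1}^5\frac{V_a^2}{\sqrt{\det I_a}}\ \prod_e dl_e^2\ .
\end{equation}
This is the four-dimensional counterpart of the factor $1/V$ in $\{6j\}^2$.

\subsection{Relation to discrete gravity}

On a larger triangulation the interior spins are summed. Varying them forces the deficit
angles to vanish, up to multiples of $2\pi/\gamma$. This is the flatness problem
\cite{Bonzom,HK}. Magliaro and Perini \cite{MP} proposed that Regge calculus is nevertheless
recovered when $\gamma\to0$ at fixed areas. We prove this in the form
(Theorem~\ref{th:limit})
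\begin{equation}\label{eq:intro}
Z_\Phi\ \sim\ \lambda^q\int dl\;\mu(l)\,\Phi(l)\prod_\sigma2\cos\big(\kappa S_\sigma(l)\big),
\qquad \lambda\to\infty,\quad \kappa=\gamma\lambda\ \text{bounded}.
\end{equation}
The insertion $\Phi$ is a test function of the spins and of the shapes of the tetrahedra,
and $\mu$ is smooth and nowhere zero. The triangulation is arbitrary and the deficit angles
need not be small.

\subsection{The range of validity of Regge calculus}

That curvature should survive for $\gamma^2j\lesssim1$ has been argued in
\cite{Han13,ADH,Perini} and is supported by numerical studies of complex critical points
\cite{HHLQ,HLQ}. The closest earlier result is due to Han \cite{Han26}. He derives the
effective action to second order around a flat geometry, and finds the Regge action plus a
term quadratic in the deficit angles. That derivation takes the invertibility of the
Hessians as a working hypothesis and leaves out infinity. A different route, in which an
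extra constraint is added to the model, is proposed in \cite{BDS}.

We work with the unmodified amplitudes, prove the invertibility, and expand around arbitrary
curved geometries. Theorem~\ref{th:threshold} shows that every isolated non-degenerate
curved solution of the Regge equations appears with its correct weight if
$1\ll\gamma\lambda\ll\gamma^{-1}$, and is suppressed if $\gamma\lambda\gg\gamma^{-1}$.

\subsection{Organization of the paper}

Section~\ref{sec:setup} defines the amplitudes and describes their stationary points.
Section~\ref{sec:vertex} computes the measure factor, and section~\ref{sec:large} treats
general triangulations. Section~\ref{sec:discussion} discusses what remains open. The
appendices contain the estimates at infinity, one Jacobian, and the two facts on stationary
phase that we use, called (SP1) and (SP2).

\section{Coherent states, amplitudes and stationary points}\label{sec:setup}

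\subsection{The amplitude}

We write $p=1+i\gamma$ and $d_j=2j+1$. For $\chi\in\C^3$, let $\hat\chi$ be its contraction
with the Pauli matrices, and define $R(g)\in SO(3,\C)$ by
$g\hat\chi g^{-1}=(R(g)\chi)^{\wedge}$. The dot product on $\C^3$ is bilinear. A unit spinor
$\xi$ determines a unit vector $n$ by $\hat n\xi=\xi$.

The unitary representation with labels $(j,\gamma j)$ acts by $(D(g)\psi)(z)=\psi(g^\dagger z)$
on functions on $\C^2\setminus\{0\}$ with $\psi(cz)=\bar c^{\,pj-1}c^{-\bar pj-1}\psi(z)$. In
the chart $z=(1,\zeta)$ the norm is that of $L^2(\C,d^2\zeta)$. The coherent states and their
matrix elements are
\begin{equation}
\psi_\xi(z)=\sqrt{d_j/\pi}\;\langle z,\xi\rangle^{2j}\|z\|^{-2\bar pj-2},\qquad
K_j(\xi',g,\xi)=\langle\psi_{\xi'},D(g)\psi_\xi\rangle .
\end{equation}

Let $\Delta$ consist of finitely many $4$-simplices, glued along tetrahedra to a compact
connected oriented manifold, possibly with boundary. Let $\Delta_i$ be the set of interior
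$i$-simplices. The $4$-simplices around a triangle $f$ form a cycle or a chain, which we
orient. Each pair $f\subset\sigma$, called a wedge, then has a source tetrahedron $a$ and a
target tetrahedron $b$. We assign a spin $j_f$ to each triangle and a spinor $\xi_{\tau f}$ to
each face $f$ of each tetrahedron $\tau$. The vertex amplitude is
\begin{equation}
\A_\sigma=\int_{SL(2,\C)^4}\prod_{a=1}^4dg_a\prod_{f\subset\sigma}
K_{j_f}(\xi_{bf},g_b^{-1}g_a,\xi_{af}),\qquad g_5=1 .
\end{equation}
It vanishes unless the spins of each tetrahedron have an integer sum, and in that case the
integrand is insensitive to the signs of the $g_a$. For fixed boundary spins and spinors we
set
\begin{equation}\label{eq:Z}
Z_\Phi=\sum_{j}\prod_{f\in\Delta_2}d_{j_f}\int\prod_{\tau\in\Delta_3}\prod_{f\subset\tau}
\frac{d_{j_f}\,d^2n_{\tau f}}{4\pi}\;\Phi(j/\lambda,n)\prod_\sigma\A_\sigma .
\end{equation}
The function $\Phi$ is invariant under rotations of each interior tetrahedron. For $\Phi=1$
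the integrals are resolutions of the identity, and \eqref{eq:Z} is the usual EPRL state sum.

\subsection{The action}

We have $K_j=\frac{d_j}{\pi}\int e^{js}\,\|z\|^{-2}\|g^\dagger z\|^{-2}d^2\zeta$, where
$s=s_0+i\gamma s_1$ and
\begin{equation}
e^{s_0/2}=\frac{\langle\xi',z\rangle\langle g^\dagger z,\xi\rangle}{\|z\|\,\|g^\dagger z\|},
\qquad s_1=\ln\frac{\|g^\dagger z\|^2}{\|z\|^2}.
\end{equation}
Put $k_f=j_f/\lambda$. The action is the sum $S=S_0+i\gamma S_1=\sum k_fs$ over the wedges. In
$SU(2)$ frames with $\xi=\xi'=(1,0)$,
\begin{equation}\label{eq:s}
s=2i\Im\big(p\ln(g_{11}+g_{21}\bar\zeta)\big)-p\ln(1+|\zeta|^2)-\bar p\ln(1+|\zeta'|^2),
\qquad\zeta'=\frac{\bar g_{12}+\bar g_{22}\zeta}{\bar g_{11}+\bar g_{21}\zeta}.
\end{equation}
Hence $\Re s\le0$, with equality exactly for $\zeta=\zeta'=0$, that is, for $\zeta=g_{12}=0$.
On this set the derivative in $\zeta$ is an invertible function of $g_{21}/g_{11}$ that
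vanishes only for $g_{21}=0$.

For a wedge from $a$ to $b$ put $E_{ab}=k_fn_{af}$ and $E_{ba}=-k_fn_{bf}$, and let
$R_a=R(g_a)$. When all wedges are diagonal, a variation $g_a\to g_ae^{\hat\chi}$ changes $S$ by
$2i\Im(p\,\chi\cdot\sum_bE_{ab})$. So $\Re S=0$ and stationarity in $(g,z)$ are equivalent to
$z_f=\xi_{bf}$ together with the \emph{vertex equations}
\begin{equation}\label{eq:vertex}
R_aE_{ab}=-R_bE_{ba},\qquad\sum_bE_{ab}=0 .
\end{equation}
Closure for $a=5$ follows from the other equations. Note that $\gamma$ does not appear. On a
solution,
\begin{equation}\label{eq:onshell}
g_b^{-1}g_a\,\xi_{af}=e^{(\theta+i\varphi)/2}\xi_{bf},\qquad s=i(\varphi+\gamma\theta),
\end{equation}
and a variation of the spinors gives
$\delta s=2\langle\xi_{af},\delta\xi_{af}\rangle+2\langle\delta\xi_{bf},\xi_{bf}\rangle$.

The same description holds to first order. A real variation of $(k,n,g,z)$ is killed by the
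real part of the Hessian exactly if $\delta\zeta=\delta\zeta'=0$. This gives:
\begin{itemize}
\item[(L)] A real variation that is killed by the real part of the Hessian, and by the
$(g,z)$ rows of its imaginary part, solves the linearization of \eqref{eq:vertex} and of
$z_f=\xi_{bf}$.
\end{itemize}
We combine this with an observation from \cite{KSa}. Let $H$ be complex symmetric with
$\Re H\le0$. If $Hv=0$, then $\bar v^T(\Re H)v=0$, so $(\Re H)v=0$ and $(\Im H)v=0$. Therefore
\emph{the kernel of $H$ is spanned by real vectors killed by both $\Re H$ and $\Im H$.}

\subsection{Geometric lemma}

A \emph{geometry} is a choice $l$ of edge lengths that makes each $4$-simplex a non-degenerate
simplex in Minkowski space with spacelike tetrahedra. We call $(k,n)$ its \emph{Regge data} if,
for each $\sigma$ and each of its tetrahedra $a$, the $E_{ab}$ are the outward area vectors of
an isometric copy of $a$ in $\R^3$, oriented as a part of $\partial\sigma$. The two
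$4$-simplices at a tetrahedron see opposite vectors $E$, hence point-reflected copies, and this
matches their opposite boundary orientations. So Regge data exist and are unique up to a
rotation of each tetrahedron. The edge lengths are smooth functions of the $E_{ab}$.

Place $\sigma$ in Minkowski space of signature $(-+++)$, preserving its orientation. Let $N_a$
be the future unit normal of $a$, let $\eta_aN_a$ with $\eta_a=\pm1$ be the outward one, and put
$u_a=\eta_aV_aN_a$. Let $g_a$ be the Lorentz transformation that sends $e_0$ to $N_a$, and the
edge vectors of the copy of $a$ to $\eta_a$ times those of $a\subset\sigma$. It is proper and
orthochronous. We may move $\sigma$ so that $g_5=1$.

Identify $\C^3$ equivariantly with the bivectors, so that $v\in\R^3$ becomes $e_0\wedge v$. The
vector $u_b$ is $4V$ times the gradient of the barycentric coordinate that vanishes on $b$. Hence
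$\sum u_b=0$, and the part of $u_b$ tangent to $a$ is $-4V/(3V_a)$ times the outward area vector
of the triangle $ab$. It follows that
\begin{equation}\label{eq:B}
B_{ab}:=R_aE_{ab}=-\frac3{4V}\,u_a\wedge u_b ,
\end{equation}
which solves \eqref{eq:vertex}. By \eqref{eq:onshell}, $N_b\wedge N_a=\sinh\theta\,R_bn_{bf}$.
Comparison with \eqref{eq:B} gives $\theta=\Theta_{\sigma f}$, where
\begin{equation}
\sinh\Theta_{\sigma f}=\eta_a\eta_b\,\frac{4VA_f}{3V_aV_b}\ne0 .
\end{equation}
These are the dihedral angles of Lorentzian Regge calculus \cite{BF}, up to an overall sign
convention. We put $S_\sigma=\sum_{f\subset\sigma}A_f\Theta_{\sigma f}$.

Parity, $g_a\to(g_a^\dagger)^{-1}$, conjugates the $R_a$ and gives a second solution, with the
same $\varphi$ and with $\theta=-\Theta_{\sigma f}$. We label the two solutions by $\epsilon=\pm$
and call them geometric. The first part of the next lemma is due to \cite{BDFHP}.

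\begin{lm}\label{lm:geom}
For Regge data, these are the only solutions of \eqref{eq:vertex}, up to the signs of the $g_a$.
Every nearby solution $(E,g)$ is a geometric solution for a nearby simplex, and every solution
of the linearized equations is tangent to the family of geometric solutions. If moreover
$\delta E=0$, then $\delta g=0$.
\end{lm}

\begin{proof}
The bivectors $B_{ab},B_{bc},B_{ca}$ in \eqref{eq:B} span the Lie algebra of the stabilizer of a
spacelike edge. This is a real form of $\mathfrak{sl}(2,\C)$, so
\begin{equation}\label{eq:indep}
B_{ab},\ B_{bc},\ B_{ca}\ \text{are linearly independent over }\C .
\end{equation}
For any solution, the Gram matrix of the corresponding triple is fixed by the $E$'s. So there
are only two possible triples up to $SO(3,\C)$, and the triple determines $R_a,R_b,R_c$. The two
geometric solutions differ in every $R_b^{-1}R_a$, since $\Theta_{\sigma f}\neq0$. Thus any
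solution agrees with exactly one of them on each triple, and with the same one on triples that
share a pair. This proves the first claim.

For a nearby solution put $N_a=g_ae_0$. Any four of these vectors are independent, so there are
non-zero multiples $u_a$ of them with $\sum u_a=0$, unique up to a common factor. As the $E$'s
are real, $N_a\wedge B_{ab}=N_b\wedge B_{ab}=0$. Hence $B_{ab}=c_{ab}u_a\wedge u_b$ with
$c_{ab}=c_{ba}$. Closure says that $\sum_{b\ne a}c_{ab}u_b$ is parallel to
$u_a=-\sum_{b\neq a}u_b$, so all $c_{ab}$ are equal. After a rescaling of the $u_a$ this is
\eqref{eq:B} for a simplex, up to parity. Each step solves a linear system of constant rank, so
the argument also applies to first order variations.

Finally, $\delta E=0$ fixes the edge lengths. The simplex then moves by a Lorentz
transformation, all $g_a$ move with it, and $g_5=1$ gives $\delta g=0$.
\end{proof}

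Together with (L), this reproves the non-degeneracy of the vertex Hessian \cite{KSa}.

\subsection{Angles around a triangle}\label{sec:angles}

Given orientations $\epsilon=(\epsilon_\sigma)$, put
\begin{equation}
\delta^\epsilon_f=\sum_{\sigma\supset f}\epsilon_\sigma\Theta_{\sigma f},\qquad
\varphi_f=\sum_{\sigma\supset f}\varphi_{\sigma f},\qquad
S_\epsilon=\sum_\sigma\epsilon_\sigma S_\sigma=\sum_fA_f\delta_f^\epsilon .
\end{equation}
For constant $\epsilon$, the $\delta_f^\epsilon$ with $f\in\Delta_2$ are the deficit angles and
$S_\epsilon$ is the Regge action, up to a sign.

The angles $\varphi_f$ do not depend on $\epsilon$, and they are locally constant in $l$. To see
this, follow an edge vector of $f$ around $f$. A wedge maps it to $\eta_a\eta_b$ times the same
edge vector in the next copy, and passing through a tetrahedron gives a factor $-1$. So
$e^{i\varphi_f}=\pm1$ for an interior triangle. For a boundary triangle, $e^{i\varphi_f}$ is
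determined up to a sign by the boundary spinors.

We call a geometry \emph{admissible} if the signs of the $g$'s can be chosen so that
$\varphi_f\in4\pi\Z$ for all $f\in\Delta_2$. This property is preserved under deformation. It
holds if $\Delta$ is embedded in Minkowski space, because the two $4$-simplices at a tetrahedron
then give the same Lorentz transformation. So all geometries that can be deformed to an embedded
one are admissible, however strongly they are curved. They exist whenever $\Delta$ embeds
linearly in $\R^4$: choose a generic time direction and contract it.

\subsection{Localization}

Let $r_{ab}$ be the hyperbolic distance between $g_ae_0$ and $g_be_0$.

\begin{lm}\label{lm:tail}
Let $(k,n)$ range over a compact set on which $k_f>0$ and no two normals of a tetrahedron are
parallel or antiparallel. There are $r_0,c>0$ such that all solutions of \eqref{eq:vertex} have
$\max r_{ab}<r_0$, and the integral of $\prod_f|K_{j_f}|$ over $\max r_{ab}\ge r_0$ is
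$O(e^{-c\lambda})$, uniformly in $\gamma$. Moreover, for $\gamma=0$ we have
$K_j(\xi',(g^\dagger)^{-1},\xi)=K_j(\xi',g,\xi)$.
\end{lm}

The proof is in appendix~\ref{app:tail}. The singularities of $s$ cause no difficulty, since
$\Re s\to-\infty$ there. By (SP1), the amplitude $\A_\sigma$ is therefore given, up to
$O(\lambda^{-\infty})$, by arbitrarily small neighbourhoods of the solutions, uniformly for
bounded $\gamma$. Near Regge data we write
$\A_\sigma=\A_++\A_-+O(\lambda^{-\infty})$, using two cut-offs in $g$ that are exchanged by
parity. By the last statement of the lemma,
\begin{equation}\label{eq:parity}
\A_+=\A_-\qquad\text{for }\gamma=0 .
\end{equation}

\section{The measure factor of a $4$-simplex}\label{sec:vertex}

The determinant of the Hessian is hard to compute directly. We instead compute the squared
modulus of the Gaussian integral, which is a positive integral over variations of the
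bivectors. Throughout this section the simplex, its areas $k_f=A_f$ and one geometric solution
are fixed. The letter $c$ denotes positive constants that depend neither on the simplex nor on
$\gamma$.

\subsection{Shapes of tetrahedra}

Consider real variations $v_b\perp E_{ab}$ of the area vectors of $a$, with the metric
$\sum_b|v_b|^2/A_{ab}$ and the complex structure $(\mathsf Jv)_b=E_{ab}\times v_b/A_{ab}$. The
rotations $v_b=m\times E_{ab}$ form a subspace $O_a$, on which the metric is $m^TI_am$. The
scalar product of $\mathsf J(m\times E)$ with $v$ is $m\cdot\sum_bv_b$. So there is an orthogonal
decomposition $O_a\oplus\mathsf JO_a\oplus P_a$, in which $O_a\oplus P_a$ consists of the
variations that preserve closure. The plane $P_a$ is the tangent space to the space of shapes
\cite{KM}. The sum $P=\bigoplus_aP_a\cong\C^5$ has the symplectic form
$\omega(v,v')=\sum_{a\ne b}E_{ab}\cdot(v_{ab}\times v'_{ab})/A_{ab}^2$.

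Let $\cT$ be the space of $\delta B_{ab}=-\delta B_{ba}\in\C^3$ with
$B_{ab}\cdot\delta B_{ab}=0$ and $\sum_b\delta B_{ab}=0$, modulo the variations $M\times B_{ab}$
with $M\in\C^3$. By \eqref{eq:indep},
\begin{equation}\label{eq:rigid}
\chi_a-\chi_b\parallel B_{ab}\ \text{ for all }a,b\quad\Longrightarrow\quad
\chi_1=\dots=\chi_5 .
\end{equation}
So four of the closure conditions are independent, and $\dim_\C\cT=20-12-3=5$. The space $\cT$
carries the measure
\begin{equation}
d\nu=\prod_f\delta^2(B_f\cdot\delta B_f)\,d^6\delta B_f\;
\prod_{a\le4}\delta^6\Big(\sum_b\delta B_{ab}\Big)\Big/d^6M .
\end{equation}
For $\delta B\in\cT$, let $t+iw$, with $t,w\in P$, collect the $P_a$ components of
$R_a^{-1}\delta B_{ab}$. The following lemma is proved in appendix~\ref{app:jac}.

\begin{lm}\label{lm:jac}
If $\Jac\ne0$, then $w:\cT\to P$ is an isomorphism, and
$d\nu=c\,V^{-7}\Jac^{-1}\prod_aV_a^2\;d^{10}w$.
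\end{lm}

We can thus write $t=\cK w$ with a real operator $\cK$ on $P$. Since $\cT$ is a complex vector
space, $\cK^2=-1$. The complex bilinear extension of $\omega$ vanishes on $\cT$, because the
terms $ab$ and $ba$ cancel. Its real and imaginary parts give
\begin{equation}\label{eq:Ksymp}
\omega(\cK w,\cK w')=\omega(w,w'),\qquad\omega(\cK w,w')+\omega(w,\cK w')=0 .
\end{equation}
Let $\cK_1=\frac12(\cK-\mathsf J\cK\mathsf J)$ be the complex linear part of $\cK$. For a
symplectic map, the complex linear part of the inverse is the adjoint of the complex linear
part. As $\cK^{-1}=-\cK$, the $5\times5$ matrix $\cK_1$ is anti-Hermitian. We denote its
eigenvalues by $ih_1,\dots,ih_5$. Parity changes $\cK$ into $-\cK$, so the $h_r^2$ depend only on
the simplex.

\subsection{The Gaussian integral}

We vary $g_a\to g_ae^{\hat\chi_a/\sqrt\lambda}$ and replace $\zeta$ by $\zeta/\sqrt\lambda$. We
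also rotate the spinors, so that $E_{ab}$ changes by $y_{ab}/\sqrt\lambda$ with
$y_{ab}\perp E_{ab}$. Let $G(y)$ be the Gaussian integral over $(\chi,\zeta)$ that results from
the second order expansion of the action. By (SP2),
$\lambda^{24}|\A_\pm|^2\to c\,|G(y)|^2$.

To identify $G$, take a face with normal $e_3$, area vector $E=ke_3$, and put
$x_\pm=\chi^1\mp i\chi^2$. The rescaled coherent state tends to
$\psi(\zeta)=\sqrt{2k/\pi}\,e^{-k\bar p|\zeta|^2}$. The action of the group is
$(D(g)\psi)(\zeta)=|b|^{-2}e^{2ij\Im(p\ln b)}\psi(\zeta')$ with $b=g_{11}+g_{21}\bar\zeta$.
Expanding it, we find that $D(e^{\hat\chi/\sqrt\lambda})$ becomes
$e^{2i\sqrt\lambda\Im(p\chi\cdot E)}\,T(\chi)$, where
\begin{equation}
(T(\chi)\psi)(\zeta)=\exp\Big(2ik\Im\big(p\,x_-(\bar\zeta+\tfrac12x_+)\big)\Big)\,
\psi(\zeta+\bar x_+).
\end{equation}
The large phases cancel at each tetrahedron by closure. The $T(\chi)$ are Weyl operators:
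\begin{equation}\label{eq:weyl}
T(\chi)T(\chi')=e^{2i\Re(p\,E\cdot(\chi\times\chi'))}\,T(\chi+\chi').
\end{equation}
The diagonal matrix $g_b^{-1}g_a$ acts, up to a phase, as a unitary dilation that conjugates
$T(\chi)$ into $T(R_b^{-1}R_a\chi)$. So we may use the common frame of the $4$-simplex, in which
a wedge contributes $\langle T(\chi_b)\psi_b,T(\chi_a)\psi_a\rangle$. Here $\psi_a,\psi_b$ are the
transported Gaussians, displaced according to $y$. This factor decays like a Gaussian in the part
of $\chi_a-\chi_b$ transverse to $B_{ab}$, so the $\chi$ integral converges absolutely by
\eqref{eq:rigid}.

We use the Weyl calculus \cite{Folland} on the phase space
$\{\delta E\in\C^3:E\cdot\delta E=0\}$, with $e^{2i\Im(p\chi\cdot\delta E)}$ as the symbol of
$T(\chi)$. By \eqref{eq:weyl}, the Liouville measure is
$c(1+\gamma^2)\,\delta^2(E\cdot\delta E)\,d^6\delta E$, and $T(\chi)$ translates phase space by a
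fixed multiple of $i\chi\times E$. For $\chi=\chi_{\rm R}+i\chi_{\rm I}\perp E$, a Gaussian
integration gives
\begin{equation}
\langle\psi,T(\chi)\psi\rangle=e^{-\frac k2\left(|x_+|^2+|\gamma x_++i\bar p\,\bar x_-|^2\right)}
=e^{-k|\chi_{\rm I}+\gamma\chi_{\rm R}|^2-k(1+\gamma^2)|\chi_{\rm R}|^2}.
\end{equation}
For $\delta E=t+iw$ we have
$\Im(p\chi\cdot\delta E)=(\chi_{\rm I}+\gamma\chi_{\rm R})\cdot(t-\gamma w)
+(1+\gamma^2)\chi_{\rm R}\cdot w$. Fourier inversion then shows that the projector onto the
displaced state has the symbol
\begin{equation}\label{eq:wigner}
W_y(t+iw)=4\exp\Big(-\frac{|t-\gamma w-y|^2+(1+\gamma^2)|w|^2}{k}\Big).
\end{equation}

Now write $|G|^2$ as a double integral over $\chi=M+X/2$ and $\chi'=M-X/2$. With
$\varrho_a=|\psi_a\rangle\langle\psi_a|$, a wedge contributes
\begin{equation}
\operatorname{Tr}\big[\,T(\chi_a)\varrho_aT(\chi_a')^\dagger\;
T(\chi_b')\varrho_bT(\chi_b)^\dagger\,\big],
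\end{equation}
which is the phase space integral of the product of two symbols. By \eqref{eq:weyl},
$T(\chi)\varrho\,T(\chi')^\dagger$ equals $T(X/2)\,T(M)\varrho\,T(M)^\dagger\,T(X/2)$ times a
phase whose exponent is linear in $E$. These phases cancel at each tetrahedron by closure. The
symbol of the remaining operator is $e^{2i\Im(pX\cdot\delta E)}$ times the symbol
\eqref{eq:wigner} translated by $M$.

The integral over $X_a$, for $a\le4$, now gives
$c(1+\gamma^2)^{-3}\delta^6(\sum_b\delta B_{ab})$. The ten Liouville measures give
$(1+\gamma^2)^{10}$. A variation $\delta B=M\times B$ plays the role of the missing variable
$M_5$. After a constant rescaling of the $M_a$ we obtain
\begin{equation}
|G(y)|^2=\frac c{(1+\gamma^2)^2}\int_\cT d\nu\int\prod_{a=1}^5d^6M_a\prod_{a\ne b}
W_{y_{ab}}\big(R_a^{-1}\delta B_{ab}-M_a\times E_{ab}\big).
\end{equation}
The integral over $M_a$ removes the $O_a$ components of $t-\gamma w-y$ and of $w$, and yields
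$\pi^3(1+\gamma^2)^{-3/2}(\det I_a)^{-1}$. Let $y^P$ and $y^\perp$ be the components of $y$ in $P$
and in $\bigoplus\mathsf JO_a$. Lemma~\ref{lm:jac} gives
\begin{equation}\label{eq:G}
|G(y)|^2=\frac{c\;e^{-|y^\perp|^2}}{(1+\gamma^2)^{19/2}\,V^7\,\Jac}\prod_a\frac{V_a^2}{\det I_a}
\int_Pe^{-|(\cK-\gamma)w-y^P|^2-(1+\gamma^2)|w|^2}\,d^{10}w .
\end{equation}

\subsection{Final formula}

\begin{thm}\label{th:vertex}
Let $\gamma\in\R$, and let $\sigma$ be a non-degenerate Lorentzian $4$-simplex with spacelike
tetrahedra. Suppose that $j_f=\lambda A_f$ are spins with an integer sum on each tetrahedron.
Then, at the Regge data of $\sigma$,
\begin{equation}
\A_\sigma=\lambda^{-12}e^{i\sum_fj_f\varphi_{\sigma f}}
\Big(\alpha_+e^{i\gamma\lambda S_\sigma}+\alpha_-e^{-i\gamma\lambda S_\sigma}
+O(\lambda^{-1})\Big),\qquad\alpha_\pm\ne0 .
\end{equation}
If $\Jac\ne0$, then $|\alpha_\pm|^2$ is given by \eqref{eq:alpha}. If in addition $\Phi$ is a
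smooth function of the normals, invariant under rotations of each tetrahedron and supported
close to the Regge data, then
\begin{equation}\label{eq:norm}
\int\prod_{a,\,f\subset a}\frac{d_{j_f}d^2n_{af}}{4\pi}\;\Phi\,|\A_\pm|^2
=\frac{c_2\,\lambda^{-33/2}}{(1+\gamma^2)^{29/2}\,V^7\,\Jac}
\prod_a\frac{V_a^2}{\sqrt{\det I_a}}\;\big(\Phi(\sigma)+O(\lambda^{-1})\big).
\end{equation}
The constants $c_1,c_2>0$ depend only on the normalization of the Haar measure. The errors are
locally uniform in $\sigma$ and $\gamma$.
\end{thm}

\begin{proof}
The first formula follows from Lemmas~\ref{lm:geom} and~\ref{lm:tail} and from (SP2). There are
$44$ variables and ten factors $d_j$, which accounts for $\lambda^{10-22}$.

For \eqref{eq:alpha} put $y=0$ in \eqref{eq:G}. By \eqref{eq:Ksymp}, the map
$L=(\cK-\gamma)/\sqrt{1+\gamma^2}$ is symplectic, and the integral equals
$\pi^5(1+\gamma^2)^{-5}\det(1+L^TL)^{-1/2}$. Write
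$L=U\operatorname{diag}(s_r,s_r^{-1})\,U'$ with $U,U'$ unitary. The complex linear part $L_1$ then
has the singular values $(s_r+s_r^{-1})/2$, so
\[
\det(1+L^TL)^{1/2}=\prod_r(s_r+s_r^{-1})=2^5|{\det}_\C L_1|
=2^5(1+\gamma^2)^{-5/2}\prod_r\sqrt{\gamma^2+h_r^2}\,.
\]
This gives \eqref{eq:alpha}.

The Gaussian \eqref{eq:G} is non-degenerate transverse to the rotations. So Laplace's method,
applied to the expansion (SP2) of $|\A_\pm|^2$, computes the left side of \eqref{eq:norm}. In the
variables $y$ the measure is a constant times the Riemannian one. The rotations of the
tetrahedron $a$ have volume $c\lambda^{3/2}\sqrt{\det I_a}$. The integrals over $y^\perp$ and $y^P$
give constants, and the remaining integral over $w$ gives $c(1+\gamma^2)^{-5}$.
\end{proof}

\section{Larger triangulations and Regge calculus}\label{sec:large}

We fix the lengths of the boundary edges, spinors for the Regge data of the boundary tetrahedra,
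and integer boundary spins with $|j_f-\lambda A_f|\le1$. Let $\cL\subset\R^{\Delta_1}$ be a
connected component of the set of admissible geometries with this boundary. By
section~\ref{sec:angles}, the phase $e^{i\varphi_\partial}$ with
$\varphi_\partial=\sum_{f\subset\partial\Delta}j_f\varphi_f$ is constant on $\cL$.

\subsection{The stationary manifold and its Hessian}

Let $\mathcal X$ be the space of interior variables $(k,n)$ that satisfy the conditions of
Lemma~\ref{lm:tail}, modulo rotations of each interior tetrahedron. It has dimension
$|\Delta_2|+5|\Delta_3|$, and the Regge data embed $\cL$ in $\mathcal X$.

Suppose that \eqref{eq:vertex} can be solved in every $4$-simplex at a point of $\mathcal X$ close
to a given point of $\cL$. By Lemmas~\ref{lm:geom} and~\ref{lm:tail}, all these solutions are
geometric. The edge lengths are functions of the area vectors, so they agree on shared
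tetrahedra, and the point lies in $\cL$. Hence there is an open set
$\mathcal U\subset\mathcal X$ whose intersection with the closed set of solvable data is exactly
$\cL$. From now on $\Phi\in C_c^\infty(\mathcal U)$.

Over $\mathcal U$ the solutions $(k,n,g,z)$ form, up to the signs of the $g$'s, one copy
$C_\epsilon$ of $\cL$ for each $\epsilon\in\{\pm\}^{\Delta_4}$. Localization gives
\begin{equation}
Z_\Phi=\sum_\epsilon Z_\Phi^\epsilon+O(\lambda^{-\infty}),
\end{equation}
where $Z^\epsilon_\Phi$ comes from a small neighbourhood of $C_\epsilon$. Using a partition of
unity on $\cL$, we choose local representatives for the spinors. We choose the signs of the $g$'s
and the branches of the logarithms so that $\varphi_f=0$ for $f\in\Delta_2$. For boundary
triangles we put $k_f=A_f$ in the action, and move the bounded factors $e^{(j_f-\lambda A_f)s}$
into the amplitude of the integral. The action $S_0+i\gamma S_1$ is now an analytic function of
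$(k,n,g,z)$ with real $k$.

\begin{lm}\label{lm:MB}
On $C_\epsilon$ we have
\begin{equation}\label{eq:dS}
dS_0=0,\qquad S_1=S_\epsilon(l),\qquad dS_1=\sum_{f\in\Delta_2}\delta_f^\epsilon\,dk_f .
\end{equation}
Every real variation that satisfies the hypothesis of {\rm(L)} for $S_0$ is tangent to
$C_\epsilon$. In particular, the Hessian of $S_0$ is non-degenerate transverse to $C_\epsilon$.
\end{lm}

\begin{proof}
The derivatives of $S$ in $(g,z)$ vanish for every $\gamma$, so they vanish for $S_0$ and $S_1$
separately. Each interior spinor occurs once as a source and once as a target, so its variations
cancel in $S_0$, and it does not occur in $S_1$. The derivative of $S$ in $k_f$ is
$i(\varphi_f+\gamma\delta^\epsilon_f)=i\gamma\delta_f^\epsilon$. This proves \eqref{eq:dS}.

By (L) and Lemma~\ref{lm:geom}, a variation as in the statement comes, in each $\sigma$, from a
variation $\delta l^\sigma$ of the edge lengths. These agree on shared tetrahedra and vanish on
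boundary tetrahedra. The $4$-simplices that contain an edge are connected through tetrahedra
that contain it. So the $\delta l^\sigma$ define a single $\delta l$, which vanishes on the
boundary. Subtract the corresponding tangent vector of $C_\epsilon$. The remainder has
$\delta E=0$, so it vanishes by Lemma~\ref{lm:geom}. The last claim follows from the observation
after (L).
\end{proof}

Restricting \eqref{eq:dS} to $C_\epsilon$ shows that the stationary points of $S_\epsilon$ are the
solutions of
\begin{equation}\label{eq:regge}
\sum_{f\in\Delta_2}\delta_f^\epsilon\,\frac{\partial A_f}{\partial l_e}=0,\qquad e\in\Delta_1 .
\end{equation}
For constant $\epsilon$ these are the Regge equations.

\subsection{Partial integration and the effective action}

The interior spins run over the lattice $\Gamma\subset(\frac12\Z)^{\Delta_2}$ on which every
tetrahedron has an integer sum. It contains $\Z^{\Delta_2}$. Poisson summation replaces the sum by
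integrals over $k$ with the extra phases $-2\pi i\lambda\,m\cdot k$, where
$m\in\Gamma^*\subset\Z^{\Delta_2}$.

The action is linear in $k$. Close to $C_\epsilon$, and for $|\gamma|\le\gamma_0$ with $\gamma_0$
small, we have $|\partial S/\partial k_f|\le1$. We integrate by parts in the variable $k_f$ for
which $|m_f|$ is largest. This bounds each term with $m\ne0$ by $O((\lambda|m|)^{-\infty})$, so only
$m=0$ remains.

Choose analytic coordinates $(l,x)$ with $C_\epsilon=\{x=0\}$, and put $H=\partial_x^2S_0$ and
$v=\partial_xS_1$ at $x=0$. By Lemma~\ref{lm:MB} we can apply (SP2) to the integral over $x$, with
parameters $(l,\gamma)$. The complex stationary point is $x=-i\gamma H^{-1}v+O(\gamma^2)$. After
removal of the constant value of $S_0$ on $C_\epsilon$, the stationary value is the analytic
function
\begin{equation}\label{eq:W}
W_\epsilon(l,\gamma)=i\gamma S_\epsilon(l)-\gamma^2Q_\epsilon(l)+O(\gamma^3),\qquad
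Q_\epsilon=-\tfrac12v^TH^{-1}v,\qquad\Re W_\epsilon\le0 .
\end{equation}

The spin sum and the factors $d_j$ give $\lambda^{2|\Delta_2|+4|\Delta_3|+10|\Delta_4|}$. The
variable $x$ has $|\Delta_2|+5|\Delta_3|+44|\Delta_4|-|\Delta_1|$ components. The total power of
$\lambda$ is therefore
\begin{equation}
q=\tfrac12\big(|\Delta_1|+3|\Delta_2|+3|\Delta_3|\big)-12|\Delta_4| .
\end{equation}
For every $M\geq1$, and uniformly for $|\gamma|\le\gamma_0$, we obtain a finite sum of local
expressions
\begin{equation}\label{eq:eff}
Z_\Phi^\epsilon=e^{i\varphi_\partial}\lambda^q\Big(\int e^{\lambda W_\epsilon(l,\gamma)}\,
b_\epsilon(l;\gamma,\lambda)\,dl+O(\lambda^{-M})\Big),\qquad
b_\epsilon=\Phi\,\mu_\epsilon+O(|\gamma|+\lambda^{-1}).
\end{equation}
The estimate on $b_\epsilon$ holds with all derivatives in $l$. Its support can be kept in any
given neighbourhood of $\cL\cap\operatorname{supp}\Phi$. The density is
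\begin{equation}\label{eq:mu}
\mu_\epsilon=\rho\;\det(-H/2\pi)^{-1/2},
\end{equation}
where $\rho>0$ is the leading coefficient of the integration measure in the coordinates $(l,x)$,
including the factor $16^{|\Delta_4|}[\Gamma:\Z^{\Delta_2}]$.

At $\gamma=0$, \eqref{eq:eff} says that
$e^{-i\varphi_\partial}\lambda^{-q}Z^\epsilon_\Phi\to\int\Phi\,\mu_\epsilon\,dl$. So
$\mu_\epsilon$ does not depend on the local choices. By \eqref{eq:parity} it does not depend on
$\epsilon$ either, and we call it $\mu$.

\subsection{Final result}

\begin{thm}\label{th:limit}
Let $\Delta$, the boundary data, $\cL$ and $\mathcal U$ be as above. The density $\mu$ of
\eqref{eq:mu} is smooth and nowhere zero on $\cL$. For every $\Phi\in C_c^\infty(\mathcal U)$, and
uniformly for bounded $\kappa=\gamma\lambda$,
\begin{equation}
Z_\Phi=e^{i\varphi_\partial}\lambda^q\Big(\int_\cL dl\;\mu(l)\,\Phi(l)
\prod_\sigma2\cos\big(\kappa S_\sigma(l)\big)+O(\lambda^{-1})\Big).
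\end{equation}
\end{thm}

\begin{proof}
For bounded $\kappa$ we have $\gamma=O(\lambda^{-1})$, and
$\lambda W_\epsilon=i\kappa S_\epsilon+O(\lambda^{-1})$ by \eqref{eq:W}. Insert this in
\eqref{eq:eff} and sum over $\epsilon$.
\end{proof}

The physical area of a triangle is $\gamma j_f\approx\kappa A_f$ in units $8\pi G\hbar=1$. So
$\kappa S_\epsilon$ is the Regge action with its physical normalization. The theorem gives the
quantum path integral of Regge calculus, and not only its classical equations.

\begin{cor}\label{cor:double}
If $\Delta$ consists of two $4$-simplices glued along their whole boundary, then $\mu\,dl$ is a
constant multiple of the measure \eqref{eq:measure}.
\end{cor}

\begin{proof}
The two vertex amplitudes are complex conjugates. The same $g_a$ solve the equations in both
$4$-simplices, so every geometry is admissible. Put $\gamma=0$ and let $\Phi$ have small support
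in $\{\Jac\ne0\}$. By \eqref{eq:parity}, $Z_\Phi$ is four times the sum of \eqref{eq:norm} over the
spins, with weight $\prod_fd_{j_f}$. This is a Riemann sum for the measure
$\prod_f2A_f\,dA_f=\Jac\prod_edl_e^2$, and $\Jac$ cancels. The set $\{\Jac\ne0\}$ is dense, because
the determinant is a polynomial in the $l_e^2$ that does not vanish at the regular Euclidean
simplex. The claim follows by continuity.
\end{proof}

The same cancellation of the area--length Jacobian was observed for the Barrett--Crane model in
\cite{KS2}.

\subsection{Curved solutions and the flatness problem}

\begin{thm}\label{th:threshold}
Fix $\epsilon$ and $\Phi\in C^\infty_c(\mathcal U)$. There is $\gamma_0>0$ such that the following
holds uniformly for $0<\gamma\le\gamma_0$ and $\kappa=\gamma\lambda\ge1$.
\begin{enumerate}
\item If \eqref{eq:regge} has no solution in $\cL\cap\operatorname{supp}\Phi$, then
$Z^\epsilon_\Phi=\lambda^q\,O(\kappa^{-\infty})$.
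\item If it has exactly one solution $l_0$ there, and $\det S_\epsilon''(l_0)\ne0$, then
\begin{multline}\label{eq:oneloop}
e^{-i\varphi_\partial}\lambda^{-q}Z_\Phi^\epsilon=
\Big(\frac{2\pi}\kappa\Big)^{|\Delta_1|/2}e^{i\kappa S_\epsilon(l_0)}\;
e^{-\gamma^2\lambda\,(Q_\epsilon(l_0)+O(\gamma))}\\
\times\Big(\frac{\Phi(l_0)\,\mu(l_0)}{\sqrt{\det(-iS_\epsilon''(l_0))}}
+O(\gamma+\kappa^{-1})\Big)+O(\kappa^{-\infty}).
\end{multline}
\item At any solution of \eqref{eq:regge}, $Q_\epsilon=0$ if $\delta_f^\epsilon=0$ for all
$f\in\Delta_2$, and $\Re Q_\epsilon>0$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
We regard \eqref{eq:eff} as an integral with large parameter $\kappa$ and phase
$W_\epsilon/\gamma=iS_\epsilon-\gamma Q_\epsilon+O(\gamma^2)$. This phase is analytic in
$(l,\gamma)$, and its real part is non-positive for $\gamma\ge0$. The first claim follows from
(SP1). For the second we put $\gamma=\vartheta^2$ and apply (SP2) with the real parameter
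$\vartheta$. The stationary point is $l_0+O(\gamma)$. Since $dS_\epsilon(l_0)=0$, the stationary
value is $iS_\epsilon(l_0)-\gamma Q_\epsilon(l_0)+O(\gamma^2)$, which gives \eqref{eq:oneloop}.

If the $\delta^\epsilon_f$ vanish, then $v=0$ by \eqref{eq:dS}, and $Q_\epsilon=0$. In general put
$X=H^{-1}v$. Since $v$ is real, $v^TH^{-1}v=\bar X^T\bar HX$, and so
\[
\Re Q_\epsilon=-\tfrac12\,\bar X^T(\Re H)X\ge0 .
\]
Suppose that equality holds. Then $(\Re H)X=0$, and the real vector $Y=-\Im X$ satisfies
$(\Re H)Y=0$ and $(\Im H)Y=v$. The full Hessian of $S_0$ kills the tangent space of $C_\epsilon$,
and at a solution of \eqref{eq:regge} so does $dS_1$. Hence the full Hessian maps $Y$ to
$i\,dS_1=i\sum\delta_f^\epsilon\,dk_f$. This covector has no $(g,z)$ components, so $Y$ satisfies
the hypothesis of (L). By Lemma~\ref{lm:MB}, $Y$ is tangent to $C_\epsilon$. The Hessian then kills
$Y$, and all $\delta_f^\epsilon$ with $f\in\Delta_2$ vanish.
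\end{proof}

Let $l_0$ be a curved solution as in the second part, with $\Phi(l_0)\neq0$, and let
$\kappa\to\infty$. Divide $Z_\Phi^\epsilon$ by the one-loop value of the Regge path integral with
the measure $\mu$. If $\gamma^2\lambda\to\beta<\infty$, the ratio tends to
$e^{-\beta Q_\epsilon(l_0)}$. If $\gamma^2\lambda\to\infty$, it tends to zero. So the solution
receives its Regge weight if and only if $\gamma^2\lambda\to0$.

\section{Discussion and outlook}\label{sec:discussion}

In the non-degenerate Lorentzian sector, both questions of \cite{KS} have definite answers for the
EPRL model. The modulus of the measure factor is \eqref{eq:alpha}, and the measure that a single
$4$-simplex induces on geometries is \eqref{eq:measure}. This can now be compared with measures
proposed for Regge calculus, for instance in \cite{DS}. On larger triangulations the model reduces
to Regge calculus for $\gamma^2j\ll1$. The first modification is the factor $e^{-\gamma^2jQ}$, which
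damps every curved solution and so accounts for the flatness observed at fixed $\gamma$.

The results have the following limits. They concern a fixed triangulation and say nothing about
refinement. The insertion $\Phi$ excludes small spins, vector geometries and Euclidean simplices,
and we do not claim that these are negligible in the unrestricted sum. All orientations $\epsilon$
enter Theorem~\ref{th:limit} with the same weight, as they do in three dimensions, so a selection
of one orientation has to come from elsewhere. Finally, we have not evaluated the phases of
$\alpha_\pm$ or the constants $c_1,c_2$, and outside the case of Corollary~\ref{cor:double} the
density $\mu$ is given by the finite determinant \eqref{eq:mu} and not by a product formula. Its
behaviour under Pachner moves is a natural next question.

\appendix

\section{The contribution from infinity}\label{app:tail}

We prove Lemma~\ref{lm:tail}. The real part of the action does not suffice for this, so we first
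carry out the integrals over $z$.

Write $g=U'e^{r\hat e_3/2}U^{-1}$ with $U,U'\in SU(2)$ and $r\geq 0$. In the weight basis,
\begin{equation}
K_j=\sum_m\overline{c_m(U'^{-1}\xi')}\,D_m(r)\,c_m(U^{-1}\xi),\qquad
|c_m(\xi)|^2=\binom{2j}{j+m}|\xi_0|^{2(j+m)}|\xi_1|^{2(j-m)} .
\end{equation}
With $t=|z_0|^2/\|z\|^2$ and $\Lambda=te^r+(1-t)e^{-r}$, the diagonal elements are
\begin{equation}
D_m(r)=d_j\int_0^1\binom{2j}{j+m}x^{j+m}y^{j-m}\Lambda^{-1+i\gamma j}\,dt,\qquad
x=\frac{te^{r/2}}{\sqrt\Lambda},\quad y=\frac{(1-t)e^{-r/2}}{\sqrt\Lambda}.
\end{equation}
Unitarity gives $D_m(-r)=\overline{D_m(r)}$. For $\gamma=0$ these numbers are real, which proves
the last statement of the lemma.

We have $x+y\le1$ and $xy\le e^{-r}$. Also $\int_0^1dt/\Lambda=\Xi(r):=r/\sinh r$. Therefore
\begin{equation}\label{eq:Dm}
|D_m(r)|\le d_j\,\Xi(r)\min\big(1,\;4^je^{-r(j-|m|)}\big),
\end{equation}
and in particular $|K_j|\le d_j\Xi(r)$.

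Let $3\beta>0$ be a lower bound for the angle between the lines spanned by two normals of a
tetrahedron. Call the pair $ab$ \emph{aligned} if, at both of its ends, the geodesic from $g_ae_0$
to $g_be_0$ makes an angle less than $\beta$ with the line of the corresponding normal. Put
$\beta'=\sin^2(\beta/2)$.

If the pair is not aligned, then one of the two binomial distributions $|c_m|^2$ has its parameter
in $[\beta',1-\beta']$. It gives mass $O(e^{-cj})$ to the range $|m|>(1-\beta')j$. For the other
values of $m$, the minimum in \eqref{eq:Dm} is at most $e^{-j}$ as soon as $r\ge r_1:=3/\beta'$. By
the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:mis}
|K_j|\le C\,d_j\,\Xi(r)\,e^{-c'j}\qquad\text{for a non-aligned pair with }r\ge r_1 .
\end{equation}

Such a pair exists if $\max r_{ab}\ge r_0$ and $r_0\ge2r_1$ is large enough. Indeed, let $r_{12}$ be
maximal. After exchanging $1$ and $2$ if necessary, $r_{13}\ge r_{12}/2$. If both $12$ and $13$ were
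aligned, the two geodesics would meet at an angle of at least $\beta$. The hyperbolic law of
cosines would give
\[
\cosh r_{23}\ge(1-\cos\beta)\sinh r_{12}\sinh r_{13}>\cosh r_{12},
\]
which contradicts maximality. On a solution of \eqref{eq:vertex} all pairs with $r_{ab}>0$ are
aligned, so $\max r_{ab}<r_0$.

By \eqref{eq:mis}, it remains to show that $\prod_{a<b}\Xi(r_{ab})$ is integrable over $(H^3)^4$.
This is known \cite{BB,Kam}, and we recall an argument with spanning trees. The complete graph on
five vertices has $125$ spanning trees, and each edge lies in $50$ of them. H\"older's inequality
bounds the integral by $(\int_{H^3}\Xi^{5/2})^4$, which is finite. \qed

\section{The Jacobian of the simplicity constraints}\label{app:jac}

We prove Lemma~\ref{lm:jac}. We identify the measure by its covariance under the general linear
group, as in \cite[App.~B]{KS}. The same constraints are solved in the continuum Plebanski path
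integral \cite{BHNR,EHT}.

Suppose that $w=0$ for some $\delta B\in\cT$. Then there are $M_a\in\C^3$ such that all
$R_a^{-1}\delta B_{ab}-M_a\times E_{ab}$ are real. This is a solution of the linearized vertex
equations with fixed areas. By Lemma~\ref{lm:geom} and $\Jac\neq0$, it is a Lorentz transformation
of the simplex, so $\delta B=0$ in $\cT$. Both spaces have real dimension ten, so $w$ is an
isomorphism.

On the plane $P_a$ we use the coordinates $\delta(E_{ab}\cdot E_{ac})$ and
$\delta(E_{ab}\cdot E_{ad})$. Their Jacobian with respect to the area form is the Poisson bracket of
the two functions, whose modulus is $|E_{ab}\cdot(E_{ac}\times E_{ad})|=\frac92V_a^2$.

Let $\mathcal B$ be the $36$-dimensional real space of antisymmetric $B_{ab}\in\C^3$ with
$\sum_bB_{ab}=0$. Let $\mathcal C$ denote the following twenty quadratic forms on $\mathcal B$: the
ten $\Im B_f\cdot B_f$, and for each tetrahedron the two forms $\Im B_{ab}\cdot B_{ac}$ and
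$\Im B_{ab}\cdot B_{ad}$. The density of $\nu$ with respect to $d^{10}w$ is
\begin{equation}\label{eq:density}
\int\delta^{10}(w)\,d\nu=c\prod_aV_a^2\int_{\mathcal B}\delta^{20}(d\mathcal C)
\prod_f\delta\big(d\Re B_f\cdot B_f\big)\;d^{36}\delta B\Big/d^6M .
\end{equation}
By the first step, these thirty linear forms are independent. Hence $\{\mathcal C=0\}$ is locally a
$16$-dimensional manifold. It coincides with the family \eqref{eq:B} of simplices, or with its
image under parity, which we parametrize by the four edge vectors $e$ at one vertex.

Up to a sign, $B_{ab}$ is the Hodge dual of the bivector of the triangle $ab$. We may thus identify
$\mathcal B$ with the real linear maps $\Lambda^2\R^4\to\C^3$, evaluated on the triangles of a
standard simplex. The group $GL^+(4)$ acts on $\mathcal B$, and acts simply transitively on the
frames $e$ of one orientation. An element $h$ multiplies $d^{36}B$ by $(\det h)^{18}$.

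Two triangles of one tetrahedron have zero wedge product. So the forms $\mathcal C$ correspond to
elements of the kernel of $S^2\Lambda^2\R^4\to\Lambda^4\R^4$. This kernel has dimension twenty, so
they are a basis of it. The action of $h$ on it is of degree four, and hence has determinant
$(\det h)^{20}$. The measure $\delta^{20}(\mathcal C)\,d^{36}B$ therefore has weight
$(\det h)^{-2}$. Since $d^{16}e$ has weight $(\det h)^4$ and $V$ has weight $\det h$,
\begin{equation}
\delta^{20}(\mathcal C)\,d^{36}B=c\,V^{-6}d^{16}e=c\,V^{-7}\prod_edl_e^2\;dg .
\end{equation}
The last step is the change of variables from a frame to its Gram matrix and a Lorentz
transformation $g$. Finally $\Re B_f\cdot B_f=A_f^2$ on this manifold, so the remaining ten delta
functions in \eqref{eq:density} give $\Jac^{-1}$. \qed

\section{Stationary point analysis}\label{app:sp}

We use the following facts for a phase $S$ with $\Re S\le0$ and a smooth, compactly supported
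amplitude $u$.

\medskip\noindent\textbf{(SP1)} \cite[Thm.~7.7.1]{Hor}. If $|dS|+|\Re S|$ is bounded below on the
support of $u$, then $\int ue^{\lambda S}=O(\lambda^{-\infty})$. The estimate is uniform when the
support is fixed and $u,S$ are bounded in $C^\infty$.

\medskip\noindent\textbf{(SP2)} \cite[Lemma~7.7.8, Thm.~7.7.12]{Hor}, \cite{MS}. Let $S(x,\vartheta)$
be analytic near $(0,\vartheta_0)$, with $x\in\R^d$ and real parameters $\vartheta$. Suppose that
$\Re S=0$, $\partial_xS=0$ and $\det\partial^2_xS\ne0$ at this point. Let $x(\vartheta)$ be the
nearby complex stationary point and $W(\vartheta)=S(x(\vartheta),\vartheta)$. Then $\Re W\le0$ near
$\vartheta_0$. If $u$ has small support, then for every $M$, uniformly near $\vartheta_0$,
\begin{equation}
\int u\,e^{\lambda S}\,d^dx=\Big(\frac{2\pi}\lambda\Big)^{d/2}
\Big(e^{\lambda W(\vartheta)}\sum_{m<M}\lambda^{-m}u_m(\vartheta)+O(\lambda^{-M})\Big).
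\end{equation}
The $u_m$ are smooth. They are values at $x(\vartheta)$ of differential operators applied to an
almost analytic extension $\tilde u$ of $u$, and $u_0=\tilde u\,\det(-\partial_x^2S)^{-1/2}$.

\end{document}
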